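\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Herm}{\operatorname{Herm}(3,\mathbb{O})^{\C}}

\title{Exact Poles of Weighted Bergman Inner Products and\\ Uniqueness of Symmetry Breaking Operators for All Parameters}
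\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,G_1)$ be a symmetric pair of holomorphic type with $G$ simple, and let $\cO_\lambda(D)$, $\lambda\in\C$, be the representation on holomorphic functions on $D\simeq G/K$. Nakahama gave an upper bound for the poles in $\lambda$ of the weighted Bergman inner products that define the symmetry breaking operators from $\cO_\lambda(D)$. We prove that this bound is always attained, so that the renormalized operators never vanish. We then prove that each of them spans its space of symmetry breaking operators for every $\lambda\in\C$, including the reducibility points. For classical $G$ we obtain multiplicity one for all irreducible homogeneous vector bundles as targets. For tensor products, where uniqueness fails, we compute the dimension of the space of operators, apart from certain targets for $E_{7(-25)}$.
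\end{abstract}

\section{Introduction}

In this article we study symmetry breaking operators for the holomorphic discrete series of scalar type at all complex values of the parameter. Our starting point is Nakahama's work \cite{N3} on weighted Bergman inner products.

Let $D\simeq G/K$ be an irreducible bounded symmetric domain in $\fp^+$. The universal covering group $\widetilde G$ acts on the space $\cO_\lambda(D)$ of holomorphic functions through a character $\chi^{-\lambda}$ of $\widetilde K$. For large $\lambda$ it preserves the weighted Bergman inner product $\langle\cdot,\cdot\rangle_\lambda$. A symmetric pair $(G,G_1)$ of holomorphic type gives a splitting $\fp^+=\fp^+_1\oplus\fp^+_2$ and a subdomain $D_1\simeq G_1/K_1$ in $\fp^+_1$. For instance, for $({\rm Sp}(r'+r'',\mathbb R),{\rm Sp}(r',\mathbb R)\times{\rm Sp}(r'',\mathbb R))$, this splits a symmetric matrix into its diagonal and off-diagonal blocks; compare \cite{IKO}.

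The polynomials on $\fp^+_2$ decompose under $K_1$ into inequivalent irreducible modules $V_\kappa$, and these label the summands of the restriction of the holomorphic discrete series to $\widetilde G_1$ \cite{K1}. Write $\cO_\lambda(D_1,V)$ for the holomorphic sections over $D_1$ with fiber $\chi^{-\lambda}\otimes V$. The symmetry breaking operator $\cO_\lambda(D)\to\cO_\lambda(D_1,V_\kappa)$ is a differential operator whose symbol is given by
\[
 J_\lambda f(z):=\bigl\langle f(x),{\rm e}^{(x|\overline z)}\bigr\rangle_{\lambda,x},\qquad f\in V_\kappa .
\]
The main theorems of \cite{N3} compute $J_\lambda f$ at $z_1=0$ and give a partition $\phi(\kappa)$ such that $(\lambda)_{\phi(\kappa)}J_\lambda f$ is entire in $\lambda$. We denote by $\hat\cF_{\lambda,\kappa}$ the operator with this renormalized symbol.

Two questions remain. The first is whether $\hat\cF_{\lambda,\kappa}$ can vanish, that is, whether the bound on the poles is sharp. Non-vanishing is known for partitions of special shapes \cite{N2,N4}, and for all partitions when $\fp^+$, $\fp^+_2$ are simple of tube type and of rank three \cite{N4}. The second, raised in the introductions of \cite{N3,N4}, is whether symmetry breaking operators from $\cO_\lambda(D)$ are unique for small $\lambda$. Uniqueness is known in the generic range \cite{K1,K2}, and Kobayashi--Pevzner \cite{KP2} treated all parameters for scalar targets in split rank one. They found multiplicity two for tensor products of ${\rm SL}(2,\mathbb R)$ (see also \cite{Mu}). For tensor products in higher rank, \cite[Section 8.3]{N3} gives a lower bound for scalar targets and leaves the exact dimension open.

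We answer both questions. For every simple $G$, every $G_1$, every $\kappa$ and every $\lambda\in\C$, we prove (Theorems~\ref{poles} and~\ref{unique})
\[
 \Hom_{\widetilde G_1}\bigl(\cO_\lambda(D),\cO_\lambda(D_1,V_\kappa)\bigr)=\C\,\hat\cF_{\lambda,\kappa}\ne\{0\}.
\]
At reducibility points there are also operators with other targets, such as the differential along $D_1$ at $\lambda=0$. For classical $G$ we include these as well (Theorem~\ref{classical}):
\[
 \dim\Hom_{\widetilde G_1}\bigl(\cO_\lambda(D),\cO_\lambda(D_1,V)\bigr)\le1\qquad\text{for all $\lambda\in\C$ and all irreducible $V$}.
\]
For tensor products we give a dimension formula for vector-valued targets (Theorem~\ref{tensor}). It shows that the lower bound of \cite{N3} is the exact value (Corollary~\ref{scalar}). Two situations are not covered: targets other than $V_\kappa$ for exceptional $G$, and tensor products for $E_{7(-25)}$ with target $\cP_\bk$, $k_1>k_3>0$.

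The main idea is to split the F-method equations along the composition series of Faraut--Kor\'anyi \cite{FK0}. This removes the parameter and leaves a problem on the ideals attached to rectangular Young diagrams, which are known from \cite{DEP,RW}.

Section~2 recalls the results we use, and Section~3 contains the key lemmas. Section~4 determines the poles. Sections~5 and~6 prove uniqueness for classical and exceptional groups, and Section~7 treats tensor products.

\section{Preliminaries}

We use the Jordan triple notation and the classification of pairs in \cite{N3}. Partitions are extended by zeros, and $(t^a)$ is the partition with $a$ parts equal to $t$.

\subsection{Polynomials and ideals}

Let $\fp^+$ be simple of rank $r$ with Peirce constant $d$. The space $\cP=\cP(\fp^+)$ is the sum of the irreducible $K$-modules $\cP_\bm$, where $\bm$ has at most $r$ parts. These are orthogonal for the Fischer inner product. Write $f_\bm$ for the components of $f\in\cP$. By \cite{FK0},
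\begin{equation}\label{FK}
 J_\lambda f=\sum_\bm\frac{f_\bm}{(\lambda)_\bm},\qquad (\lambda)_\bm:=\prod_{j=1}^r\Bigl(\lambda-\frac d2(j-1)\Bigr)_{m_j}.
\end{equation}
We regard $\fp^-$ as the linear functions on $\fp^+$. The Pieri rule (see \cite{U,FK0,Ru}) states that
\begin{equation}\label{Pieri}
 \fp^-\cdot\cP_\bm=\bigoplus_j\cP_{\bm+\epsilon_j},
\end{equation}
summed over all ways of adding a box. Dually, the gradient $\partial\colon\cP\to\cP\otimes\fp^-$ is on $\cP_\bm$ a sum of injective maps $\partial^{(j)}\colon\cP_\bm\to\cP_{\bm-\epsilon_j}\otimes\fp^-$, one for each removable box. Also, for $1\le a\le r$ and $t\ge1$,
\[
 I(a,t):=\bigoplus_{m_a\ge t}\cP_\bm
\]
is the ideal generated by $\cP_{(t^a)}$.

For $\lambda\in\C$ put
\[
 t_a:=\frac d2(a-1)+1-\lambda,\qquad A(\lambda):=\{0\}\cup\{1\le a\le r\mid t_a\in\Z_{>0}\}.
\]
The ideals $I_0:=\cP$ and $I_a:=I(a,t_a)$, $0\ne a\in A(\lambda)$, form a decreasing chain. The \emph{layer} $L_a$ is the orthogonal complement in $I_a$ of the next ideal, or $I_a$ itself for the last one. The order of vanishing of $(\cdot)_\bm$ at $\lambda$ is $0$ on $L_0$ and increases by one from each layer to the next. The spaces $M_a(\lambda):=I_a^\perp$, $a\ne0$, are $(\fg,\widetilde K)$-submodules of $\cO_\lambda(D)$.

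\subsection{Top terms and the upper bound for poles}

Let $r_2$ be the rank of $\fp_2^+$, and let $d_2$ be its Peirce constant when it is simple. In Case~0 (the easy case of \cite[Section 4]{N3}) we have $\kappa=\bk$ and $V_\bk\subset\cP_\bk$, and we put $\phi(\bk)=\bk$. The other cases are as follows.
\begin{itemize}
\item Case 1: $\fp_2^+$ has two simple summands, of ranks $r'$ and $r''$. Here $\kappa=(\bk,\bl)$ and $\phi(\kappa)_a=\min_{i+j=a+1}(k_i+l_j)$.
\item Case 2: $\fp_2^+$ is simple and its primitive tripotents have rank one in $\fp^+$. Here $\kappa=\bk$ and $\phi(\kappa)_a=\min_{i+j=2a+1}(k_i+k_j)$. Either $d_2=d/2$, or $r_2=2$ and $d_2<d$.
\item Case 3: $\fp_2^+$ is simple and its primitive tripotents have rank two in $\fp^+$. Here $\kappa=\bk$ and $\phi(\kappa)_a=\min_{i+j=a+1}\lfloor(k_i+k_j)/2\rfloor$.
\end{itemize}
Put $s_{ij}=k_i+l_j$ in Case 1 and $s_{ij}=k_i+k_j$ in Cases 2 and 3.

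\begin{Theorem}[{Nakahama \cite[Theorems 4.1, 5.1, 5.2, 6.1, 6.2]{N3}}]\label{Nak}
For $f\in V_\kappa$, the function $\hat J_\lambda f:=(\lambda)_{\phi(\kappa)}J_\lambda f$ is entire in $\lambda$, and $J_\lambda f|_{z_1=0}=C(\lambda,\kappa)f$. In Case $0$, $C=1/(\lambda)_\bk$. In Cases $1$, $2$, $3$ respectively, $C$ equals
\begin{gather}
\frac{\prod_{i\le r',\,j\le r''}(\lambda-\frac d2(i+j-1))_{s_{ij}}}{\prod_{i\le r'+1,\,j\le r''+1}(\lambda-\frac d2(i+j-2))_{s_{ij}}},\label{C1}\\
\frac{\prod_{i<j\le r_2}(\lambda-\frac d4(i+j-2))_{s_{ij}}}{\prod_{i<j\le r_2+1}(\lambda-\frac d4(i+j-3))_{s_{ij}}}\quad(d_2=d/2),\qquad
\frac{(\lambda+k_1-\frac{d-d_2}2)_{k_2}}{(\lambda)_{k_1+k_2}(\lambda-\frac d2)_{k_2}}\quad(r_2=2),\label{C2}\\
\frac{\prod_{i<j\le r_2}(\lambda-\frac d2(i+j-1))_{\lfloor s_{ij}/2\rfloor}}{\prod_{i\le j\le r_2+1}(\lambda-\frac d2(i+j-2))_{\lfloor s_{ij}/2\rfloor}}\cdot
\frac{\prod_{i\le j\le r_2}(\lambda-\frac12-\frac d2(i+j-1))_{\lceil s_{ij}/2\rceil}}{\prod_{i<j\le r_2+1}(\lambda-\frac12-\frac d2(i+j-2))_{\lceil s_{ij}/2\rceil}}.\label{C3}
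\end{gather}
\end{Theorem}

We write $\hat C(\lambda,\kappa):=(\lambda)_{\phi(\kappa)}C(\lambda,\kappa)$. This is a polynomial in $\lambda$.

\subsection{The F-method}

Let $\cB_\lambda\colon\cP\to\cP\otimes\fp^-$ be the Bessel operator of \cite[Section 2.7]{N3}. Multiplication by $\fp^-$, the components of $\cB_\lambda$ and a twist of the $\fk$-action make $\cP$ a scalar generalized Verma module. We have $\cB_\lambda=\cB_0+\lambda\partial$ and $\cB_\lambda J_\lambda=(J_\lambda\otimes1)\partial$; the latter expresses the invariance of $\langle\cdot,\cdot\rangle_\lambda$.

Let $(\cB_\lambda)_1$ and $\partial_1$ be the $\fp_1^-$-components, and put $\Sol_\lambda:=\ker(\cB_\lambda)_1$. By the localness theorem and the F-method \cite{KP1,KP2}, in the form given in \cite[Section 2.7]{N3},
\begin{equation}\label{Fmethod}
 \dim\Hom_{\widetilde G_1}\bigl(\cO_\lambda(D),\cO_\lambda(D_1,V)\bigr)=\dim\Hom_{K_1}(V,\Sol_\lambda).
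\end{equation}
(The symbols themselves live on $\fp^-$. Passing to $\fp^+$ by conjugation replaces $\lambda$ by $\overline\lambda$, which is harmless by Lemma~\ref{layers}.) Since $\partial_1V_\kappa=0$, the map $\hat J_\lambda$ sends $V_\kappa$ into $\Sol_\lambda$, and it corresponds to $\hat\cF_{\lambda,\kappa}$.

\section{Key lemmas}

\subsection{Removing the parameter}

Let $I$ be $\cP$ or one of the ideals $I(a,t)$. Then $I^\perp$ is stable under differentiation, so $\partial$ acts on $\cP/I^\perp$. We identify this quotient with $I$ and put
\[
 \cN(I):=\{g\in\cP/I^\perp\mid\partial_1g=0\}.
\]
This space contains the image of $\cP(\fp_2^+)$, and $\partial\cN(I)\subset\cN(I)\otimes\fp_2^-$. For $I=I(a,t)$, the kernel of $\partial$ on $\cP/I^\perp$ is the orthogonal complement of $\fp^-\cdot I$ in $I$, which is $\cP_{(t^a)}$.

\begin{Lemma}\label{layers}
As a $K_1$-module, $\Sol_\lambda\simeq\bigoplus_{a\in A(\lambda)}\cN(I_a)\cap L_a$.
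\end{Lemma}

\begin{proof}
By \eqref{FK} and $\cB_\lambda J_\lambda=(J_\lambda\otimes1)\partial$, on $\cP_\bm$ we have
\[
 \cB_\lambda=\sum_j\Bigl(\lambda+m_j-1-\frac d2(j-1)\Bigr)\partial^{(j)}.
\]
The $j$th coefficient vanishes exactly when $\cP_{\bm-\epsilon_j}$ and $\cP_\bm$ lie in different layers. Hence $\cB_\lambda L_a\subset L_a\otimes\fp^-$. Let $c_\bm$ be the first non-zero Taylor coefficient of $(\cdot)_\bm$ at $\lambda$. On $L_a$, the map $g\mapsto\sum g_\bm/c_\bm$ intertwines $\partial$, taken modulo $I_a^\perp$, with $\cB_\lambda$.
\end{proof}

\subsection{Reduction to tube type}

Let $e$ be a tripotent of $\fp_2^+$. Put $\fp^{+\prime}=\fp^+(e)_2$ and $\fp_2^{+\prime}=\fp_2^+\cap\fp^{+\prime}$, and use primes for the objects attached to this pair.

\begin{Lemma}\label{reduction}
If $V'_\kappa=V_\kappa\cap\cP(\fp_2^{+\prime})$ is non-zero, then restriction embeds $\Hom_{K_1}(V_\kappa,\Sol_\lambda)$ into $\Hom_{K_1'}(V'_\kappa,\Sol'_\lambda)$.
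\end{Lemma}

\begin{proof}
Restriction is injective because $V_\kappa$ is irreducible. The element $2\,\mathrm{Id}-D(e,\overline e)$ of $\fk_1^\C$ has eigenvalues $0,1,2$ on $\fp^+$, with kernel $\fp^{+\prime}$. Its kernel on $\cP$ is therefore $\cP(\fp^{+\prime})$, and every $K_1$-map sends $V_\kappa'$ into this space. By the Peirce rules, $\cB_\lambda$ agrees there with $\cB'_\lambda$.
\end{proof}

\subsection{Representations of $\GL(U)$}

Let $V_\nu$ be the polynomial $\GL(U)$-module with Young diagram $\nu$. The content of a box is its column index minus its row index. For a module $Y$, let $\Omega_i$ be the operator $\sum E_{pq}\otimes E_{qp}$ acting on $Y$ and on the $i$th factor of $Y\otimes U^{\otimes n}$. On $V_\tau\otimes U$, the operator $\Omega_1$ acts on each summand by the content of the added box.

The space $\Hom_{\GL(U)}(V_\nu,V_\tau\otimes U^{\otimes n})$ has a basis indexed by the standard tableaux of shape $\nu/\tau$. The symmetric group acts on it by Young's seminormal form \cite{OV,Ra}. Let $s$ be the flip of $U\otimes U$.

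\begin{Lemma}\label{GL}\
\begin{enumerate}
\item[$(1)$] Let $\theta\colon V_\nu\to V_\tau\otimes U\otimes U$ be non-zero, with $s\theta=\pm\theta$. Suppose that $\Omega_1\theta=\Omega_2\theta$, or that $\theta$ factors through $V'\otimes U$ for one irreducible summand $V'$ of $V_\tau\otimes U$. Then $\nu/\tau$ is a domino, horizontal for $+$ and vertical for $-$.
\item[$(2)$] Let $\nu/\tau$ consist of two boxes, or of two parallel dominoes, each removable from $\nu$. Take the basis vector of a tableau that fills one piece before the other. After the two blocks of tensor factors are exchanged, it has a non-zero coefficient at the tableau with the opposite order.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The operators $\Omega_1$ and $\Omega_2+s$ act on the basis by the contents of the first and second box, so their sum is a scalar. Thus either hypothesis makes $\theta$ an eigenvector of $\Omega_1$, with eigenvalue $c$ say. As $\Omega_2=s\Omega_1s$, the second box has content $c\pm1$. It is therefore adjacent to the first.

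(2) The two pieces are not adjacent. Along a reduced word for the exchange, each transposition swaps entries of different pieces, and so has a non-zero off-diagonal coefficient. No proper subword reaches the final tableau.
\end{proof}

Place a diagram $\alpha$ in the upper left corner of a rectangle $R=(w^h)$, and place $\beta$, rotated by $180^\circ$, in the lower right corner. We say that $(\alpha,\beta)$ \emph{covers} $R$ if their union contains $R$. It \emph{tiles} $R$ if $R$ is their disjoint union.

We use two multiplicity-free cases of the Littlewood--Richardson rule (see \cite{O}), in which diagrams with too many rows are omitted. First, the restriction of $V_R$ to $\GL(U_1)\times\GL(U_2)$ is the sum of $V_\alpha\boxtimes V_\beta$ over the tilings of $R$. Second, for $R'=(w'^{\,h'})$ with $h'\le h$, the product $V_R\otimes V_{R'}$ is the sum of the $V_\nu$ such that $\nu$ has at most $h+h'$ rows and
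\begin{equation}\label{Okada}
 \nu_i+\nu_{h+h'+1-i}=w+w'\ \ (i\le h'),\qquad \nu_i=w\ \ (h'<i\le h),\qquad \nu_{h'}\ge\max\{w,w'\}.
\end{equation}
Finally, the only possible eigenvalues of $\Omega_1$ on $V_R\otimes U$ are $w$ and $-h$. The content of every box of $R$ lies strictly between them.

\section{Exact poles of weighted Bergman inner products}

\begin{Theorem}\label{poles}
Let $0\ne f\in V_\kappa$.
\begin{enumerate}
\item[$(1)$] For $1\le a\le r$ we have $\max\{m_a\mid f_\bm\ne0\}=\phi(\kappa)_a$.
\item[$(2)$] For every $\lambda\in\C$ we have $\hat J_\lambda f\ne0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Suppose that $f_\bm\ne0$ and $m_a>\phi(\kappa)_a$. Then $\hat J_\lambda f$ has a pole at the point where $t_a=m_a$, contrary to Theorem~\ref{Nak}.

Now let $t=\phi(\kappa)_a\ge1$. The map $f\mapsto f_\bm$ is zero or injective on $V_\kappa$, so it suffices to show that $V_\kappa$ is not orthogonal to $I(a,t)$. Case~0 is clear. In general, the claim means that $V_\kappa$ lies in the restriction of $I(a,t)$ to $\fp_2^+$. This restriction is an ideal. By \eqref{Pieri} for $\fp_2^+$, we may therefore replace $\kappa$ by a smaller label.

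Put $(N,T)=(a,t)$, $(2a,t)$, $(a,2t)$ in Cases 1, 2, 3, so that $s_{ij}\ge T$ for $i+j=N+1$. Delete the parts after the $N$th. In Case 1, replace $k_i$ by $k_i'=\min\{k_i,T\}$ and $l_{N+1-i}$ by $T-k_i'$. In Cases 2 and 3, for $(N+1)/2\le j\le N$, replace $k_j$ by $k_j'=\min\{k_j,\lfloor T/2\rfloor\}$ and $k_{N+1-j}$ by $T-k_j'$. The new label is contained in the old one and satisfies
\begin{equation}\label{tight}
 s_{ij}\ge T\quad(i+j\le N+1),\qquad s_{ij}\le T\quad(i+j\ge N+1).
\end{equation}

Put $\gamma_0=\frac d2(a-1)$ and $\lambda_0=\gamma_0+1-t$. We claim that the order of the pole of $C(\lambda,\kappa)$ at $\lambda_0$ is at least that of $1/(\lambda)_{(t^a)}$. By \eqref{FK}, this forces $f_\bm\ne0$ for some $\bm$ with $m_a\ge t$.

A factor $(\lambda-\gamma)_m$ vanishes at $\lambda_0$ if and only if $t+\gamma-\gamma_0\in\{1,\dots,m\}$. Consider \eqref{C1}, \eqref{C3} and the first formula of \eqref{C2}. By \eqref{tight}, their factors have $m\ge t$ when $\gamma\le\gamma_0$, and $m\le t$ when $\gamma>\gamma_0$. The only exceptions are factors of \eqref{C3} with $\gamma=\gamma_0+\frac12$, and these do not vanish at $\lambda_0$. Thus a factor vanishes exactly when $\gamma\le\gamma_0$ and $t+\gamma-\gamma_0\in\Z_{>0}$, whatever its length.

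The substitution $(i,j)\mapsto(i,j+1)$ pairs each numerator factor with a denominator factor having the same $\gamma$. The unpaired denominator factors with $\gamma\le\gamma_0$ have $\gamma=0,\frac d2,\dots,\frac d2(a-1)$, once each. This proves the claim for these three formulas.

In the second formula of \eqref{C2}, either $a=1$ and $k_1+k_2=t$, or $a=2$ and $\bk=(t,t)$. The linear factors of the numerator at $\lambda_0$ are all negative in the first case and all positive in the second. The denominator is divisible by $(\lambda)_{(t^a)}$. So the claim holds here too.

(2) Let $L_a$ be the layer containing $\cP_{\phi(\kappa)}$. By (1), $f$ has a non-zero component $f_\bm$ in $L_a$. Its coefficient $(\lambda)_{\phi(\kappa)}/(\lambda)_\bm$ in $\hat J_\lambda f$ is non-zero.
\end{proof}

In particular, the sufficient conditions in \cite[Corollaries 5.8(1) and 6.8(1)]{N3} are also necessary.

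\begin{Corollary}
For $0\ne a\in A(\lambda)$, the $\fg_1$-module generated by $V_\kappa$ lies in $M_a(\lambda)$ if and only if $\lambda\in\frac d2(a-1)-\phi(\kappa)_a-\Z_{\ge0}$. Moreover, the poles of the operator $\hat C(\lambda,\kappa)^{-1}\hat\cF_{\lambda,\kappa}$, normalized by its top term as in \cite{N3}, are exactly the zeros of $\hat C(\lambda,\kappa)$, with the same orders.
\end{Corollary}

\section{Case $G$ is classical}

\begin{Theorem}\label{classical}
Let $G$ be simple and classical. Then $\Sol_\lambda$ is multiplicity-free under $K_1$ for every $\lambda\in\C$. Equivalently, $\dim\Hom_{\widetilde G_1}(\cO_\lambda(D),\cO_\lambda(D_1,V))\le1$ for every irreducible $V$.
\end{Theorem}

If $\fp_1^+=0$, this is the multiplicity-freeness of $\cP$. We assume from now on that $\fp_1^+$ and $\fp_2^+$ are non-zero.

\subsection{The case $\fp^+=\C^n$}

For $({\rm SO}_0(2,2m),{\rm U}(1,m))$, the whole space $\cP=S(\C^m\oplus\C^{m*})$ is multiplicity-free under $\C^\times\times\GL(m)$.

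Otherwise $\fp_1^+=\C^{n'}$ and $\fp_2^+=\C^{n''}$, with $n'+n''\ge3$. In orthonormal coordinates the equations are
\[
 \Bigl(\lambda+\sum_iz_i\partial_{z_i}\Bigr)\partial_{z_j}F=\frac12z_j(\Delta'+\Delta'')F,\qquad 1\le j\le n',
\]
where $\Delta'$ and $\Delta''$ are the Laplacians on the two summands. Only $\Delta''$ changes the degree in the $\fp_2^+$-variables, and it lowers it. So the part of a solution of lowest $\fp_2^+$-degree is killed by $\Delta''$. Hence $\Sol_\lambda$ embeds, as a $K_1$-module, into $\cP(\C^{n'})\otimes\ker\Delta''$. By the theory of spherical harmonics, this space is multiplicity-free under $\C^\times\times{\rm SO}(n')\times{\rm SO}(n'')$.

\subsection{Matrix cases}\label{matrix}

For $d=1,2,4$ write $\fp^-=S^2U$, $U\otimes U'$, $\Lambda^2U$ respectively, with $U'=U$ for $d=1,4$. Then $\cP_\bm$ is $V_{2\bm}$, $V_\bm\boxtimes V_\bm$, $V_{(m_1,m_1,m_2,m_2,\dots)}$. On $\cP\otimes U\otimes U'$ we form $\Omega_1$ with $\GL(U)$ and $\Omega_2$ with $\GL(U')$. Both act on $\partial^{(j)}g$ by the same content. For $d=1,4$ this is the content of the first box of the domino, and the statement for $\Omega_2$ follows by applying $s$. Hence
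\begin{equation}\label{star}
 \Omega_1\partial g=\Omega_2\partial g,
\end{equation}
and this also holds for $g\in\cP/I^\perp$.

Fix $I=I(a,t)$, and put $\cN=\cN(I)$ and $W=\cP_{(t^a)}$. Let $R=(w^h)$ be the diagram of $W$, namely $((2t)^a)$, $(t^a)$, $(t^{2a})$ for $d=1,2,4$. The pairs fall into three families.
\begin{itemize}
\item[(I)] $U=U_1\oplus U_2$, $U'=U_1'\oplus U_2'$, and $\fp_2^-$ is the block diagonal part; a summand may be zero. A $K_1$-type is a pair $\nu=(\alpha,\beta)$ for $d=1,4$, and a quadruple $\nu=(\alpha,\beta;\alpha',\beta')$ for $d=2$.
\item[(II)] $d=1,4$, $U=U_1\oplus U_2$, and $\fp_2^-\simeq U_1\otimes U_2$ is the off-diagonal part. A type is a pair $\nu=(\alpha,\beta)$. We put $(\alpha',\beta'):=(\beta,\alpha)$.
\item[(III)] $d=2$, $U'=U$, $K_1^\C=\GL(U)$, and $\fp_2^-=S^2U$ or $\Lambda^2U$. A type is a diagram $\nu=\alpha$. We put $\beta:=\alpha$.
\end{itemize}
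Let $\hat R=(\hat w^{\hat h})$ be $R$ in (I) and (II), and $((2w)^{2h})$ in (III). We say that $\nu$ covers (or tiles) if $(\alpha,\beta)$, and $(\alpha',\beta')$ when defined, cover (or tile) $\hat R$. By Section~3.3, $W$ is multiplicity-free under $K_1$ and its types are the tilings. The type of $V_\kappa$ covers if and only if $\phi(\kappa)_a\ge t$.

A \emph{move} $\xi$ turns $\nu$ into a type $\nu-\xi$, as follows.
\begin{itemize}
\item In (I) with $d=1,4$, and in (III), it removes a domino from $\alpha$ or $\beta$. The domino is horizontal if $\fp_2^-$ consists of symmetric tensors, and vertical otherwise.
\item In (I) with $d=2$, and in (II), it removes two boxes of equal content, one from each of $\alpha,\alpha'$ or one from each of $\beta,\beta'$.
\end{itemize}
A move is \emph{admissible} if $\nu-\xi$ covers. We write $\cN[\nu]$ for an isotypic component.

\begin{Lemma}\label{moves}
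For a $K_1$-map $g\colon V_\nu\to\cN$ we have $\partial g=\sum_\xi\partial^\xi g$, where $\xi$ runs over the moves and $\partial^\xi g$ has values in $\cN[\nu-\xi]\otimes\fp_2^-$.
\end{Lemma}

\begin{proof}
Let $\omega=\partial g$, and let $\Omega_i^\flat$ be the operators formed with $K_1$. In (I) and (II) they are the block diagonal parts of $\Omega_i$. Taking the blocks of \eqref{star} that meet $\fp_2^-$ gives $\Omega_1^\flat\omega=\Omega_2^\flat\omega$.

In (III), let $P_i$ and $Q_i$ be formed with the first and the second factor of $\GL(U)\times\GL(U)$. Then \eqref{star} and its flip give
\begin{equation}\label{PQ}
 P_1\omega=Q_2\omega,\qquad P_2\omega=Q_1\omega .
\end{equation}
As $\Omega_i^\flat=P_i+Q_i$, again $\Omega_1^\flat\omega=\Omega_2^\flat\omega$.

If the two tensor factors belong to different groups, this says that the two removed boxes have equal content. Otherwise Lemma~\ref{GL}(1) applies.
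\end{proof}

\begin{Proposition}\label{main}
Let $g\colon V_\nu\to\cN$ be a non-zero $K_1$-map. Then $\nu$ can be reduced to a tiling by moves, and $\partial^\xi g\ne0$ for every admissible move $\xi$. Moreover, $V_\nu$ occurs only once in $\cN$.
\end{Proposition}

\begin{proof}
We use induction on the degree. In the lowest degree $\cN$ equals $W$, and there is no admissible move. In higher degree $\partial g\ne0$, so $\partial^\xi g\ne0$ for some $\xi$. By induction $\nu-\xi$ reduces to a tiling, so this $\xi$ is admissible and the first assertion holds.

The last assertion follows from the second. Indeed, $g\mapsto\partial^\xi g$ is then injective, and its target $\Hom_{K_1}(V_\nu,\cN[\nu-\xi]\otimes\fp_2^-)$ has dimension at most one, by induction and Pieri's rule. It remains to prove the second assertion.

\emph{Step 1.} Call distinct admissible moves $\xi,\eta$ \emph{compatible} if $\nu-\xi-\eta$ covers. We show that $\partial^\xi g\ne0$ then implies $\partial^\eta g\ne0$. By induction $\partial^\eta\partial^\xi g\ne0$. The component of $\partial^2g$ in $\cN[\nu-\xi-\eta]\otimes\fp_2^-\otimes\fp_2^-$ is
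\[
 \partial^\eta\partial^\xi g+\partial^\xi\partial^\eta g,
\]
and it is symmetric in the last two factors. The first summand is not symmetric. This is clear if the two moves involve different summands of $\fp_2^-$, and it follows from Lemma~\ref{GL}(2) otherwise. So the second summand is non-zero.

\emph{Step 2.} If $\xi$ and $\eta$ are incompatible, then a cell of $\hat R$ is covered by a box of one move and a rotated box of the other. Hence $\xi$ determines $\eta$: horizontal dominoes lie in rows $i$ and $i^*=\hat h+1-i$, vertical ones lie in opposite columns, and boxes have contents $c$ and $c^*=w-h-c$. So the compatibility graph is a complete graph with a matching removed. If it is connected, Step~1 finishes the proof.

We may thus assume that there are exactly two admissible moves $\xi,\eta$, that they are incompatible, and that $\partial^\xi g\ne0=\partial^\eta g$. We shall derive a contradiction.

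\emph{Step 3.} We show that $\nu-\xi$ has no admissible move. Such a move cannot be a move of $\nu$, since it would then be $\eta$.

Consider horizontal dominoes, with $\xi$ in row $i$ of $\alpha$, say. Since $\nu$ reduces to a tiling and $\hat w$ is even, the sum $\alpha_i+\beta_{i^*}$ is even. By incompatibility it equals $\hat w+2$. A new move lies either in row $i$, where it is inadmissible, or in row $i-1$ with $\alpha_{i-1}\le\alpha_i+1$. In the latter case $\beta_{i^*+1}\le\beta_{i^*}-2$ gives $\alpha_{i-1}+\beta_{i^*+1}\le\hat w+1$, so it is inadmissible too. Vertical dominoes are handled by transposition.

For pairs of boxes, the cell $x$ of Step~2 is a corner both of a diagram and of its rotated partner. A new move has content $c\pm1$, where $c$ is the content of $\xi$. It removes the cell above $x$ or the cell to the left of $x$, and the partner covers neither.

Thus $\partial$ vanishes on $\cN[\nu-\xi]$, and $\nu-\xi$ is a type of $W$. The type $\nu-\eta$ covers and has the same size, so it tiles as well. In particular, the boxes of $\xi$ lie in $\hat R$.

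\emph{Step 4.} The non-zero map $\omega=\partial g=\partial^\xi g$ has values in $W\otimes\fp_2^-$ and satisfies \eqref{star}. We have $\Omega_1^\flat\omega=c\,\omega$, where $c$ is the content of a box of $\xi$. Hence $-\hat h<c<\hat w$.

In (I) we may assume that $\omega$ has values in $W\otimes U_1\otimes U_1'$. Then $\Omega_2\omega$ has no component in $W\otimes U_2\otimes U_1'$, so neither has $\Omega_1\omega$. Thus $\Omega_1\omega=c\,\omega$. This is impossible, as $c\ne w,-h$.

In (II), let $\omega_{12}$ be the component of $\omega$ in $W\otimes U_1\otimes U_2$, and put $\theta=(\Omega_1-\Omega_1^\flat)\omega_{12}$. This is the component of $\Omega_1\omega$ in $W\otimes U_2\otimes U_2$. By \eqref{star}, it has the same symmetry as $\omega$. Since $\Omega_1$ commutes with $K_1$ on $W\otimes U$, the map $\theta$ factors through $(W\otimes U_2)[\nu']\otimes U_2$ for a single type $\nu'$. Its $W$-component is the tiling with first diagram $\alpha$. The second diagram of that tiling is $\beta$ without its two corners of contents $c$ and $c^*$. Two corners do not form a domino, so $\theta=0$ by Lemma~\ref{GL}(1). Therefore $\Omega_1\omega_{12}=c\,\omega_{12}$, which is again impossible.

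In (III), put $\theta=(P_1-Q_1)\omega$. By \eqref{PQ}, its symmetry is opposite to that of $\omega$. As in (II), it factors through a single isotypic component of $W\otimes U$. If $\theta\ne0$, Lemma~\ref{GL}(1) shows that removing a domino of the other orientation from $\alpha$ gives a tiling. Suppose that $\xi$ and $\eta$ are horizontal, in rows $i$ and $i^*$. Only this pair of opposite rows has total length different from $\hat w$, so the vertical domino must occupy these two rows. This cannot happen, because both rows end in removable horizontal dominoes. The vertical case is the transpose. Hence $\theta=0$ and $P_1\omega=\frac c2\omega$. Then $c\in\{2w,-2h\}=\{\hat w,-\hat h\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical} in the matrix cases]
We have $\cN(I_0)=\cP(\fp_2^+)$. By Lemma~\ref{layers} and Proposition~\ref{main}, it is enough to show that a type $\nu$ occurs in $\cN(I_a)\cap L_a$ for at most one $a\in A(\lambda)$.

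First let $\nu$ be the type of some $V_\kappa$, and suppose it occurs in $\cN(I_a)$. If $a\ne0$, then $\phi(\kappa)_a\ge t_a$. By Theorem~\ref{poles}, the projection of $V_\kappa$ to $I_a$ is non-zero, so it is the whole isotypic component. By the same theorem, this projection lies in $L_a$ only if $\cP_{\phi(\kappa)}\subset L_a$. This determines $a$.

Now let $\nu$ be any other type occurring in $\cN(I_a)$. Then $a\ne0$, and we show that $\nu$ determines $\hat R$.

Horizontal dominoes preserve the parity of each row. So the set of odd rows of $\alpha$ is non-empty, and $i\mapsto\hat h+1-i$ maps it onto the set of odd rows of $\beta$. This determines $\hat h$, hence $a$. For vertical dominoes, the columns determine $\hat w$, hence $t_a$ and $a$.

For pairs of boxes, let $n_\alpha(c)$ be the number of boxes of content $c$ in $\alpha$. The function $\delta=n_\alpha-n_{\alpha'}$ is non-zero and is unchanged by moves. For a tiling we have
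\begin{equation}\label{diag}
 n_\alpha(c)+n_\beta(c^*)=n_R(c)=n_{\alpha'}(c)+n_{\beta'}(c^*),
\end{equation}
so $n_\beta(c^*)-n_{\beta'}(c^*)=-\delta(c)$ also holds for $\nu$. Choose $c$ with $\delta(c)\ne0=\delta(c+1)$. If a diagram has a removable box of content $c$, then the differences $n(c)-n(c\pm1)$ depend only on $c$. Hence no sequence of moves removes a box of content $c$ from $\alpha,\alpha'$, or one of content $c^*$ from $\beta,\beta'$. So \eqref{diag} holds for $\nu$ itself at this $c$, and $n_R(c)>0$. For fixed $\lambda$, the difference $w-h$ does not depend on $a$, and a positive value $n_R(c)$ increases strictly with $a$. This determines $a$.
\end{proof}

\section{Case $G$ is exceptional}

We now prove the main result for all simple $G$.

\begin{Theorem}\label{unique}
Let $G$ be simple. For every $\kappa$ and every $\lambda\in\C$, the space
\[
 \Hom_{\widetilde G_1}\bigl(\cO_\lambda(D),\cO_\lambda(D_1,V_\kappa)\bigr)
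\]
is one-dimensional and is spanned by $\hat\cF_{\lambda,\kappa}$.
\end{Theorem}

By Theorem~\ref{poles}, only the upper bound remains. Apply Lemma~\ref{reduction} with a maximal tripotent of $\fp_2^+$. The reduced pair is classical, and Theorem~\ref{classical} applies, unless $\fp^+=\Herm$ and $\fp_2^+$ is $\operatorname{Alt}(6,\C)$ or $\C\oplus\C^{10}$. In these two cases we use infinitesimal characters. A similar link between poles of eigenfunctions and Jordan blocks appears in \cite{SV}.

\subsection{A criterion}

The filtration of the generalized Verma module $\cP$ by the degree in $z_2$ is $\fg_1$-stable. Its graded pieces are sums of the generalized Verma modules
\[
 N_\lambda(\kappa')=\cP(\fp_1^+)\otimes V_{\kappa'}.
\]
In both cases we shall see that $V_\kappa$ occurs at most once in each $N_\lambda(\kappa')$. Call $\kappa'\ne\kappa$ a \emph{partner} at $\lambda_0$ if $V_\kappa$ occurs in $N_{\lambda_0}(\kappa')$, and the modules $N_{\lambda_0}(\kappa')$ and $N_{\lambda_0}(\kappa)$ have the same infinitesimal character.

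\begin{Lemma}\label{criterion}
The module $V_\kappa$ occurs only once in $\Sol_{\lambda_0}$ if there is no partner. The same holds if there is exactly one partner $\kappa'$, and either $\hat C(\lambda_0,\kappa)=0$ or $\Hom_{\fg_1}(N_{\lambda_0}(\kappa),N_{\lambda_0}(\kappa'))=0$.
\end{Lemma}

\begin{proof}
The center of $U(\fg_1^\C)$ acts on $\cU=\Hom_{K_1}(V_\kappa,\cP)$ by triangular matrices depending polynomially on $\lambda$. The solutions lie in the generalized eigenspace $\cU(\lambda_0)$ for the character of $N_{\lambda_0}(\kappa)$. Its dimension is one more than the number of partners.

Suppose there is one partner and $\cU(\lambda_0)$ consists of solutions. Some non-zero solution then vanishes at $z_1=0$. Its part of highest degree in $z_2$ gives a non-zero homomorphism $N_{\lambda_0}(\kappa)\to N_{\lambda_0}(\kappa')$.

It remains to show that $\hat C(\lambda_0,\kappa)\ne0$. A spectral projection of a generic central element extends $\cU(\lambda_0)$ to a holomorphic family $\cU(\lambda)$ of invariant planes near $\lambda_0$. Let $Z$ be the Casimir element of $\fg_1$ for the Killing form of $\fg$, with eigenvalues $c_\kappa(\lambda)$ and $c_{\kappa'}(\lambda)$ on $\cU(\lambda)$. Their difference is affine in $\lambda$, with slope a non-zero multiple of $|\kappa|-|\kappa'|\ne0$. As $Z$ is a scalar on $\cU(\lambda_0)$, the projection $(Z-c_{\kappa'})/(c_\kappa-c_{\kappa'})$ is holomorphic at $\lambda_0$.

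Apply the two projections in turn to the inclusion $V_\kappa\to\cP$. Both preserve the value at $z_1=0$, so for generic $\lambda$ the result is $\hat J_\lambda/\hat C(\lambda,\kappa)$. This family is therefore holomorphic at $\lambda_0$. By Theorem~\ref{poles}(2), $\hat C(\lambda_0,\kappa)\ne0$.
\end{proof}

\subsection{The pair $(E_{7(-25)},{\rm SU}(2,6))$}

Here $V_\bk$ is the $\GL(6)$-module with diagram $(k_1,k_1,k_2,k_2,k_3,k_3)$. The ${\rm SL}(2)$-invariants of $\cP(\fp_1^+)$ form $\bigoplus_jV_{(j^4)}$. Since $V_{(j^4)}\simeq V_{(j,j)}^*\otimes\det^j$, the Littlewood--Richardson rule shows that $V_\bk$ occurs in $N_\lambda(\bk')$ at most once. It occurs only if
\[
 k'_i=k_i+j_i-j,\qquad j=j_1+j_2+j_3,\qquad j_1\ge0,\quad 0\le j_i\le k_{i-1}-k_i\quad(i=2,3).
\]

By \cite[Section 6.2]{N3}, the infinitesimal character of $N_\lambda(\bk)$ is, up to sign and translation, the multiset of the eight numbers $x_i$, $x_i+1$, $y$, $y+1$, where
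\[
 x_i=k_i-2i,\qquad y=\lambda+|\bk|-8 .
\]
For $\bk'$, the same normalization of the sum replaces $x_i$ by $x_i+j_i$ and $y$ by $y-j$. If $j_i>0$, then $x_i+j_i$ is none of $x_1,x_2,x_3$. So a partner has a single non-zero $j_i$, and $y=x_i+j_i$. The position of $y$ among the $x_i$ determines $i$, so there is at most one partner.

If a partner exists, then $\lambda$ is one of
\[
 6-k_2-k_3+j_1,\qquad 4-k_1-k_3+j_2,\qquad 2-k_1-k_2+j_3,
\]
with $1\le j_1\le k_3$, $1\le j_2\le\min\{k_3,k_1-k_2\}$, $1\le j_3\le k_2-k_3$ respectively. By \eqref{C2}, these are the zeros of
\[
 \hat C=(\lambda+k_2-6)_{k_3}\,(\lambda+\max\{k_1,k_2+k_3\}-4)_{\min\{k_3,k_1-k_2\}}\,(\lambda+k_1+k_3-2)_{k_2-k_3}.
\]
So Lemma~\ref{criterion} applies.

\subsection{The pair $(E_{7(-25)},{\rm U}(1)\times E_{6(-14)})$}

Let $\kappa=(k,\bl)$. By \cite[Section 5.2]{N3}, $N_\lambda(\kappa)$ is the $\mathfrak e_6$-module $N(\lambda',m)$ induced from the $\mathfrak{so}(10)$-type $(m,0,0,0,0)$ with scalar parameter $\lambda'$, where
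\[
 m=l_1-l_2,\qquad\lambda'=\lambda+k+|\bl|/2 .
\]
The module $\cP_{(m_1,m_2)}(\fp_1^+)$ has highest weight $\frac12(m_1+m_2,m_1-m_2,\dots,m_1-m_2)$. It can occur in a product of two spaces of spherical harmonics only if $m_1=m_2$. By the Clebsch--Gordan rule for spherical harmonics, $V_\kappa$ occurs in $N_\lambda(\kappa')$ at most once. It occurs only if
\[
 \kappa'=(k-j,(l_1-j_1,l_2-j_2)),\qquad j=j_1+j_2\le k,\quad 0\le j_1\le m,\quad 0\le j_2\le l_2 .
\]

Put $y=m+4$, $u_1=\frac43(6-\lambda')$, $u_2=-\frac12u_1-y$ and $u_3=-\frac12u_1+y$. Passing to $\kappa'$ replaces $u$ by
\[
 u'=(u_1+2j,\ u_2-2j_2,\ u_3-2j_1).
\]
The $\mathfrak{so}(10)$-part of the infinitesimal character is $(y,3,2,1,0)$. The decomposition $27=1+10+16$ shows that, up to a common sign, the $27$ weights take on this character the values
\[
 u_i,\qquad -\tfrac12u_i+n\qquad(i=1,2,3;\ n=0,0,\pm1,\pm2,\pm3).
\]
With $p_n=\sum u_i^n$, their second and fifth power sums are $3p_2+84$ and $\frac58p_3(p_2-56)$.

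Suppose first that $p_2\ne56$. For a partner, $u'$ is then a permutation of $u$. Since $u_3'-u_2\ge8$, either $j_2=0$ and $u_1=u_3-2j_1$, or $j_1=0$ and $u_1=u_2-2j_2$. These two cases exclude each other. They mean $\lambda=4-k-l_1+j_1$ and $\lambda=8-k-l_2+j_2$ respectively. By \eqref{C1}, such values are zeros of
\[
 \hat C=\frac{(\lambda-4)_{k+l_1}}{(\lambda-4)_{\max\{k+l_2,l_1\}}}\cdot\frac{(\lambda-8)_{k+l_2}}{(\lambda-8)_{\max\{k,l_2\}}}.
\]
So Lemma~\ref{criterion} applies.

Suppose next that $p_2=\frac32u_1^2+2y^2=56$ and that a partner exists. Then $u_1^2$ and $(u_1+2j)^2$ are real, so $u_1$ is real. Hence $(u_1,y)$ and $(u_1',y')$ are among $(\pm4,4)$ and $(\pm2,5)$. As $j_1\le y-4$, the only possible transitions are
\[
 (-4,4)\to(-2,5),\qquad(2,5)\to(4,4),\qquad(-2,5)\to(2,5).
\]
So the partner is unique. The first two transitions are permutations of $u$, and were treated above. For the third, we show that there is no non-zero homomorphism $N(\frac{15}2,1)\to N(\frac92,1)$.

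Let $q\colon\fp_1^+\to\C^{10}$ be the quadratic map whose components span $\cP_{(1,1)}(\fp_1^+)$. By multiplicity one, such a homomorphism would be a multiple of the $\cP(\fp_1^+)$-linear map $v\mapsto(q|v)q$. It would have the same kernel as $v\mapsto(q|v)$. The latter map is a homomorphism $N(\frac92,1)\to N(3,0)$, because $\cP_{(1,1)}(\fp_1^+)$ is killed by the Bessel operator of $\fp_1^+$ with parameter $3$.

The common kernel is zero in degree $0$. It is non-zero in degree $1$, since $\dim\cP_{(2,1)}(\fp_1^+)=144<160$. Its elements of degree $1$ would then be singular vectors in both $N(\frac{15}2,1)$ and $N(\frac92,1)$. But the lowering operators of these two modules differ by $3\partial$, which is injective in degree $1$. This contradiction completes the proof of Theorem~\ref{unique}.\qed

\section{Tensor product case}

We now consider the pair $(G\times G,G)$ with $G$ simple. For $\lambda,\mu\in\C$ put
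\[
 t_a=\frac d2(a-1)+1-\lambda,\qquad u_b=\frac d2(b-1)+1-\mu .
\]
For a partition $\bk$, let $\Gamma$ be the set of $(a,b)\in A(\lambda)\times A(\mu)$ such that
\begin{equation}\label{Gamma}
 k_a\ge t_a,\qquad k_b\ge u_b,\qquad k_i+k_{a+b+1-i}\ge t_a+u_b\quad(1\le i\le\min\{a,b\}).
\end{equation}
The first condition is omitted when $a=0$, and the second when $b=0$.

\begin{Theorem}\label{tensor}
If $G=E_{7(-25)}$, assume that $k_3=0$ or $k_1=k_3$. Then for all $\lambda,\mu\in\C$,
\[
 \dim\Hom_{\widetilde G}\bigl(\cO_\lambda(D)\mathbin{\hat\otimes}\cO_\mu(D),\cO_{\lambda+\mu}(D,\cP_\bk)\bigr)
\]
equals the number of maximal elements of $\Gamma$ in the product order.
\end{Theorem}

\begin{proof}
The F-method equation is $(\cB_\lambda\otimes1+1\otimes\cB_\mu)F=0$. For ideals $I=I_a(\lambda)$ and $I'=I_b(\mu)$, let $\cN$ be the kernel of $\partial\otimes1+1\otimes\partial$ on $\cP/I^\perp\otimes\cP/I'^\perp$. As in Lemma~\ref{layers}, the solution space is the sum over $(a,b)$ of the intersections of $\cN$ with $L_a(\lambda)\otimes L_b(\mu)$.

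Let $g_\bk\colon\cP_\bk\to\cN$ send $f$ to the class of $f(z-z')$. By Fischer duality, $\cN\simeq I\otimes_\cP I'$, and $g_\bk\ne0$ if and only if $\cP_\bk\subset II'$. We prove the following.
\begin{quote}
\emph{Claim.} $\Hom_K(\cP_\bk,\cN)=\C g_\bk$, and $g_\bk\ne0$ if and only if \eqref{Gamma} holds.
\end{quote}
The theorem follows, since $g_\bk$ is then non-zero with values in $L_a(\lambda)\otimes L_b(\mu)$ exactly when $(a,b)$ is maximal in $\Gamma$.

We may assume that $\fp^+$ is of tube type, with rank equal to the length of $\bk$. Indeed, the proof of Lemma~\ref{reduction} bounds the dimension by that for such a Peirce subspace. The solutions made from $g_\bk$ give the reverse inequality, because $\cP_\bm(\fp^{+\prime})\subset\cP_\bm(\fp^+)$.

If $a$ or $b$ is $0$ or $r$, then one of the ideals is principal. So $I\otimes_\cP I'\simeq II'$, and the Claim is immediate. Otherwise assume $a\ge b\ge1$, and write $t=t_a$, $u=u_b$ and $i^*=a+b+1-i$. Let $\Lambda$ be the set of $\bk$ satisfying \eqref{Gamma}. Every $\bk\in\Lambda$ contains the element $\bk'$ of $\Lambda$ given by
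\[
 k'_{i^*}=\min\{k_{i^*},t,u\},\quad k'_i=t+u-k'_{i^*}\quad(i\le b),\qquad k'_i=t\quad(b<i\le a).
\]
So the minimal elements of $\Lambda$ are those of size $at+bu$.

\emph{Matrix cases.} We follow Proposition~\ref{main}, with $\partial\otimes1$ as the gradient on $\cN$. Its kernel is $W=\cP_{(t^a)}\otimes\cP_{(u^b)}$. Let $R=(w^h)$ and $R'=(w'^{\,h'})$ be the diagrams of the two factors. By \eqref{Okada}, $W$ is multiplicity-free, and the modules $\cP_\bk$ in it are given by the minimal elements of $\Lambda$.

Let $P_i$ and $Q_i$ be the operators $\Omega_i$ formed with the two factors. For $g\colon\cP_\bk\to\cN$, the gradient $\omega$ satisfies
\[
 P_1\omega=P_2\omega,\qquad Q_1\omega=Q_2\omega
\]
by \eqref{star}. Adding these shows, as in Lemma~\ref{moves}, that the only moves are removals of one box from $\bk$. Call a move admissible if its result lies in $\Lambda$.

Step~1 is unchanged. Incompatible moves lie in rows $i\le b$ and $i^*$ with $k_i+k_{i^*}=t+u+1$, so Step~2 is unchanged too. For Step~3, remove the box in row $i$. A new move lies in row $i$, or in row $i-1$ with $k_{i-1}=k_i$. Both are inadmissible, as $k_{i^*+1}<k_{i^*}$. So the result is minimal in $\Lambda$, and by size the same holds for the other move.

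For Step~4, suppose that $\omega=\partial^\xi g\ne0$ for one of the two moves. We show that $\omega$ is an eigenvector of $P_1$. For $d=2$ we have $\omega=v\otimes v$ up to a scalar, according to the two factors of $K^\C$. Then $P_1\omega=P_2\omega$ forces $v$ to be an eigenvector. For $d=1,4$, the map $P_1\omega$ has the symmetry of $\omega$ and factors through the same isotypic component of $W\otimes U$. By Lemma~\ref{GL}(1), it involves the same domino, so it is a multiple of $\omega$.

The same holds for $Q_1$. Hence the content $c$ of a box of $\xi$ is one of
\[
 w+w',\qquad w-h',\qquad w'-h,\qquad -h-h'.
\]
This box lies in a diagram \eqref{Okada} but outside $R\cup R'$. Therefore either
\[
 \max\{w,w'\}-h'<c<w+w'\qquad\text{or}\qquad -h-h'<c<\min\{w,w'\}-h,
\]
which excludes all four values.

Thus $\cP_\bk$ occurs in $\cN$ at most once, and only for $\bk\in\Lambda$. Moreover, every admissible move of a non-zero map is non-zero. Now $g_\bk\ne0$ for all large $\bk$, since $II'$ is a non-zero ideal. Also $\partial^\xi g_\bk$ factors through $g_{\bk-\xi}\otimes1$. Descending by admissible moves, we get $g_\bk\ne0$ on all of $\Lambda$.

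\emph{The case $\fp^+=\C^n$, $n\ge5$.} Here $a=b=1$. The kernel of $I\otimes_\cP I'\to II'$ is
\[
 \operatorname{Tor}_2^\cP(\cP/I,\cP/I')\simeq H_2(\fp^-,\cP/I\otimes\cP/I').
\]
The two quotients are the finite-dimensional $\mathfrak{so}(n+2)$-modules of highest weights $(t-1,0,\dots)$ and $(u-1,0,\dots)$. The summands of their tensor product have highest weights $(p,q,0,\dots)$. By Kostant's theorem \cite{Ko}, their second homology has $\mathfrak{so}(n)$-highest weights $(p+1,q+1,0,\dots)$. So it contains no $\cP_\bk$.

It remains to identify $II'$. All its types lie in $\Lambda$, since $II'\subset I\cap I'$ and $II'$ starts in degree $t+u$. Conversely, take isotropic vectors $v,v'$ with $(v|v')\ne0$, and let $j\le\min\{t,u\}$. The $j$th power of the Laplacian sends $(z|v)^t(z|v')^u\in II'$ to a non-zero multiple of $(z|v)^{t-j}(z|v')^{u-j}$. This is not divisible by the quadratic form, so it has a non-zero harmonic part. Hence $\cP_{(t+u-j,j)}\subset II'$, and these are the minimal elements of $\Lambda$.

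\emph{The case $\bk=(k^r)$.} This covers the remaining case for $E_{7(-25)}$. Put $\bm^c=(k-m_r,\dots,k-m_1)$. The $\cP_\bk$-isotypic part of $\cP\otimes\cP$ has one vector $h_\bm$ in each $\cP_\bm\otimes\cP_{\bm^c}$. By the binomial formula \cite[Proposition XII.1.3]{FK}, we may take the $h_\bm$ to be the components of $\det(z-z')^k$.

An element of $\cN$ of this type is a sum $\sum c_\bm h_\bm$ over the set
\[
 \{\bm\subset(k^r)\mid m_a\ge t,\ m_{r+1-b}\le k-u\}.
\]
This set is an interval of Young's lattice, and it is non-empty exactly when \eqref{Gamma} holds. If $\bm$ and $\bm+\epsilon_j$ both lie in it, the equation has a component that involves only $c_\bm$ and $c_{\bm+\epsilon_j}$. Both coefficients there are non-zero by \eqref{Pieri}. Since $c\equiv1$ is a solution, we get $c_\bm=c_{\bm+\epsilon_j}$. So $c$ is constant.
\end{proof}

For scalar targets we obtain equality in the estimate of \cite[Section 8.3]{N3}.

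\begin{Corollary}\label{scalar}
Let $D$ be of tube type and $k\ge1$. Let $Z$ be the set of $(a,b)\in\{1,\dots,r\}^2$ with
\[
 t_a,u_b\in\{1,\dots,k\},\qquad a+b>r,\qquad t_a+u_b>k.
\]
Let $\alpha$ be the number of elements of $Z$ for which $a+b$ is smallest, with $\alpha=0$ if $Z$ is empty. Then
\[
 \dim\Hom_{\widetilde G}\bigl(\cO_\lambda(D)\mathbin{\hat\otimes}\cO_\mu(D),\cO_{\lambda+\mu+2k}(D)\bigr)=\alpha+1 .
\]
\end{Corollary}

\begin{proof}
For $\bk=(k^r)$, the set $\Gamma$ is the complement of $Z$ in a product of two chains, namely
\[
 \bigl(\{0\}\cup\{a\mid t_a\in\{1,\dots,k\}\}\bigr)\times\bigl(\{0\}\cup\{b\mid u_b\in\{1,\dots,k\}\}\bigr).
\]
It is a lower set and contains both axes. So its number of maximal elements exceeds by one the number of minimal elements of $Z$. The non-zero parts of the two chains are arithmetic progressions with the same step, and $t_a+u_b$ is an increasing function of $a+b$. Hence the minimal elements of $Z$ are those with the smallest $a+b$.
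\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{DEP} De Concini C., Eisenbud D., Procesi C., Young diagrams and determinantal varieties, \textit{Invent. Math.} \textbf{56} (1980), 129--165.

\bibitem{FK0} Faraut J., Kor\'anyi A., Function spaces and reproducing kernels on bounded symmetric domains, \textit{J. Funct. Anal.} \textbf{88} (1990), 64--89.

\bibitem{FK} Faraut J., Kor\'anyi A., Analysis on symmetric cones, Oxford University Press, 1994.

\bibitem{IKO} Ibukiyama T., Kuzumaki T., Ochiai H., Holonomic systems of Gegenbauer type polynomials of matrix arguments related with Siegel modular forms, \textit{J. Math. Soc. Japan} \textbf{64} (2012), 273--316.

\bibitem{K1} Kobayashi T., Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs, \textit{Progr. Math.}, Vol.~255, Birkh\"auser, 2008, 45--109.

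\bibitem{K2} Kobayashi T., Restrictions of generalized Verma modules to symmetric pairs, \textit{Transform. Groups} \textbf{17} (2012), 523--546.

\bibitem{KP1} Kobayashi T., Pevzner M., Differential symmetry breaking operators: I. General theory and F-method, \textit{Selecta Math. (N.S.)} \textbf{22} (2016), 801--845.

\bibitem{KP2} Kobayashi T., Pevzner M., Differential symmetry breaking operators: II. Rankin--Cohen operators for symmetric pairs, \textit{Selecta Math. (N.S.)} \textbf{22} (2016), 847--911.

\bibitem{Ko} Kostant B., Lie algebra cohomology and the generalized Borel--Weil theorem, \textit{Ann. of Math.} \textbf{74} (1961), 329--387.

\bibitem{Mu} Murakami R., Branching problem of tensoring two Verma modules and its application to differential symmetry breaking operators, arXiv:2403.19106.

\bibitem{N2} Nakahama R., Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups, \textit{SIGMA} \textbf{18} (2022), 033, arXiv:2105.13976.

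\bibitem{N3} Nakahama R., Computation of weighted Bergman inner products on bounded symmetric domains and Parseval--Plancherel-type formulas under subgroups, \textit{SIGMA} \textbf{19} (2023), 049, arXiv:2207.11663.

\bibitem{N4} Nakahama R., Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups II, arXiv:2406.01905.

\bibitem{O} Okada S., Applications of minor summation formulas to rectangular-shaped representations of classical groups, \textit{J. Algebra} \textbf{205} (1998), 337--367.

\bibitem{OV} Okounkov A., Vershik A., A new approach to representation theory of symmetric groups, \textit{Selecta Math. (N.S.)} \textbf{2} (1996), 581--605.

\bibitem{RW} Raicu C., Weyman J., The syzygies of some thickenings of determinantal varieties, arXiv:1411.0151.

\bibitem{Ra} Ram A., Skew shape representations are irreducible, \textit{Contemp. Math.}, Vol.~325, Amer. Math. Soc., 2003, 161--189.

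\bibitem{Ru} Ruitenburg G.C.M., Invariant ideals of polynomial algebras with multiplicity free group action, \textit{Compositio Math.} \textbf{71} (1989), 181--227.

\bibitem{SV} Sergeev A.N., Veselov A.P., Jack--Laurent symmetric functions for special values of parameters, \textit{Glasg. Math. J.} \textbf{58} (2016), 599--616.

\bibitem{U} Upmeier H., Toeplitz operators on bounded symmetric domains, \textit{Trans. Amer. Math. Soc.} \textbf{280} (1983), 221--237.

\end{thebibliography}
\end{document}
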